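\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\sums}{\sideset{}{^*}\sum}

\begin{document}

\title[Almost prime points on cubic surfaces]{Almost prime points on the Fermat and Cayley cubic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every real point of the Fermat cubic surface is a limit of rational points for which the product of the coordinates has at most $10$ prime factors. For the Cayley cubic surface we obtain $9$ prime factors, and prove that $9$ is the least number that allows such approximation. The previous bounds, due to Wang, were $20$ and $12$.
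\end{abstract}

\maketitle

\section{Introduction}

This paper studies rational points on cubic surfaces whose coordinates have few prime factors.

Write $\Omega(n)$ for the number of prime factors of $n\neq0$, counted with multiplicity. Given a cubic surface $S\subset\mathbb{P}^3$ over $\mathbb{Q}$, consider the points $[\x]\in S$ with $\x\in\Z^4$ primitive and $\Omega(x_0x_1x_2x_3)\le r$. The saturation number $r(S)$ is the least $r$ for which they are Zariski dense. Let $U$ be the complement of the lines in $S$, and let $r_\infty(S)$ be the least $r$ for which they are dense in $U(\R)$ in the real topology. Then $r(S)\le r_\infty(S)$.

Saturation numbers were introduced for group orbits by Bourgain, Gamburd and Sarnak \cite{BGS}. Wang \cite{W} considered the Fermat and Cayley cubic surfaces
\begin{align*}
S_1&:\ x_0^3+x_1^3+x_2^3+x_3^3=0,\\
S_2&:\ x_1x_2x_3+x_0x_2x_3+x_0x_1x_3+x_0x_1x_2=0,
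\end{align*}
and proved that $r_\infty(S_1)\le20$ and $r_\infty(S_2)\le12$. Sofos and Wang \cite{SW} later established finite saturation for unirational varieties, and Wang and Yao \cite{WY} treated further singular cubic surfaces. See Rydin Myerson \cite[Section 2.2]{RM} for a recent survey. We know of no earlier improvement of the bounds $20$ and $12$.

For $\bxi\in\R^4$ and $\varepsilon>0$, let $M_U(\bxi,\varepsilon,B,r)$ count the primitive $\x\in\Z^4$ with
\[
[\x]\in U,\qquad |\x/B-\bxi|<\varepsilon,\qquad \Omega(x_0x_1x_2x_3)\le r.
\]
We prove the following two results. The lower bounds have the same order as those in \cite[Theorems 1 and 2]{W}.

\begin{thm}\label{t1}
Let $[\bxi]\in U_1(\R)$ and $\varepsilon>0$. For all large $B$,
\[
M_{U_1}(\bxi,\varepsilon,B,10)\gg_{\bxi,\varepsilon}B(\log B)^{-4}.
\]
Hence $r(S_1)\le r_\infty(S_1)\le10$.
\end{thm}

\begin{thm}\label{t2}
Let $[\bxi]\in U_2(\R)$. For all large $B$,
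\[
M_{U_2}\big(\bxi,(\log B)^{-1},B,9\big)\gg_{\bxi}B(\log B)^{-7}.
\]
The points of $U_2$ with $\Omega(x_0x_1x_2x_3)\le8$ are nowhere dense in $U_2(\R)$. Hence $r_\infty(S_2)=9$ and $r(S_2)\le9$.
\end{thm}

For Theorem \ref{t1} we work on conics, where the coordinates are binary quadratic forms. These have level of distribution $1$, by the method of Daniel \cite{Da}. From Young's large sieve for the rationals \cite{Y} we deduce a Bombieri--Vinogradov estimate for them as well. We are then in much the same position as with four linear forms in one variable. There the best unconditional bound known to us is $11$ prime factors, due to Maynard \cite{M}. Lewulis \cite{Lw} obtains fewer under the generalised Elliott--Halberstam conjecture.

Like these authors, we average $\Omega$ against Selberg weights. To reach $10$ we take weights that are too long for the Bombieri--Vinogradov estimate, as in the $\varepsilon$-trick of Polymath \cite{P}, which is also used in \cite{Lw}. The new step is the inequality \eqref{key}. It uses the fact that large primes contribute a bounded amount to $\Omega$, and so controls the terms that we cannot evaluate.

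For Theorem \ref{t2} we show that $v_1v_2+v_2v_3+v_3v_1$ takes prime values at prime arguments in a prescribed direction. Green and Sawhney \cite{GS} and Achenjang and Woo \cite{AW} have used Gowers norms for problems of this type with definite binary forms. Our ternary form is indefinite. We reach the Gowers norm by averaging over its rational reflections, with a variance argument modelled on K\'atai's \cite{Ka}, and then apply a theorem of Leng \cite{Le}.

Theorem \ref{t2} settles the approximation problem for $S_2$, but we do not determine either Zariski saturation number. Wang conjectures that $r(S_1)=4$ and observes that $r(S_2)\ge6$. We also note that the bound $r(S_2)\le9$ alone is easier than Theorem \ref{t2}. It follows from Vinogradov's theorem on replacing one of the four primes in Wang's construction by $1$, but the resulting points are nowhere dense in $U_2(\R)$.

The letter $p$ denotes a prime. The constant $A$ is arbitrarily large and the exponent $\epsilon$ is arbitrarily small, and both may change from line to line. The functions $\mu,\varphi,\tau$ have their usual meanings, $e_q(t)=e^{2\pi it/q}$, and $|\fa|$ is the norm of an ideal $\fa$.

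\section{The Fermat cubic surface}

\subsection{Preliminary steps}

Parametrisations of conics on $S_1$ are classical; see Reznick \cite{R}. For distinct $\alpha,\beta>0$ put $\Delta=\alpha^6-\beta^6$, and for $z=(m,n)$ let
\begin{align*}
f_0&=\beta(m^2+6\alpha^3mn-3\Delta n^2),&f_1&=-\beta(m^2-6\alpha^3mn-3\Delta n^2),\\
f_2&=\alpha(m^2-6\beta^3mn+3\Delta n^2),&f_3&=-\alpha(m^2+6\beta^3mn+3\Delta n^2).
\end{align*}
Expansion gives $\sum f_j^3=0$. Put $x_j(z)=f_j(z)/(\alpha\beta)$. In proving Theorem \ref{t1} we are free to replace $\bxi$ by $-\bxi$.

\begin{lem}\label{conic}
After such a replacement if necessary, there are distinct primes $\alpha,\beta\equiv1\pmod3$ with the following properties.
\begin{enumerate}
\item For some $z^*\in\R^2$ we have $|\x(z^*)-\bxi|<\varepsilon$, $[\x(z^*)]\in U_1$ and $\prod x_j(z^*)\ne0$.
\item The $f_j$ are pairwise coprime and irreducible over $\mathbb{Q}$.
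\item For every multiple $W$ of $\alpha^2\beta^2$ there is a primitive class $z_0$ modulo $W$ on which all $x_j(z)$ are integers coprime to $W$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $[\bxi]$ lies on no line, $\xi_0+\xi_1$ and $\xi_2+\xi_3$ are non-zero, of opposite signs, and have non-zero sum. Write them as $a^2u$ and $-u$, with $a>0$ and $a\ne1$. With $v=\xi_0-\xi_1$ and $v'=\xi_2-\xi_3$, the equation of $S_1$ becomes
\[
(a^6-1)u^2=3(v'-av)(v'+av).
\]
We may assume $v'+av>0$. Define real $m,n$ by $4am^2=v'+av$ and $12amn=u$. Then $\xi_j=f_j(m,n;a,1)$, where we display the parameters $\alpha,\beta$. Now $f_j(m,n;\alpha,\beta)=\beta f_j(m,\beta^3n;\alpha/\beta,1)$, and the ratios of primes $\equiv1\pmod 3$ are dense in $\R_{>0}$. So (1) follows by continuity.

We have $f_0+f_1=12\alpha^3\beta mn$ and $f_2+f_3=-12\alpha\beta^3mn$. Together with $\sum f_j^3=0$, this shows that a common complex zero of two of the forms has $mn=0$, and hence is trivial. A rational zero of just one form would contradict Fermat's last theorem for cubes. This proves (2).

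At primes other than $\alpha,\beta$ take $z_0\equiv(1,0)$. Modulo $\alpha$, the number $3\Delta\equiv-3\beta^6$ is a non-zero square. Take $z_0\equiv(m,1)\pmod{\alpha^2}$ with $\alpha\,\|\,m^2-3\Delta$. Then $\alpha$ exactly divides $f_0$ and $f_1$. The same holds for $f_2$ and $f_3$, because
\[
m^2\mp6\beta^3m+3\Delta\equiv-6\beta^3(\beta^3\pm m)\not\equiv0\pmod\alpha.
\]
At $\beta$ argue symmetrically, with $\beta\,\|\,m^2+3\Delta$.
\end{proof}

Let $K_j$ be the quadratic field which splits $f_j$, and fix integral ideals representing its ideal classes. Fix $W$ divisible by $\alpha^2\beta^2$, by the primes below $100$, by the discriminants and pairwise resultants of the $f_j$, and by the norms of these ideals. For primitive $z\equiv z_0\pmod W$, the integers $x_j(z)$ are then pairwise coprime.

For $p\nmid W$ let $\rho_j(p)\in\{0,2\}$ be the number of zeros of $f_j$ in $\mathbb{P}^1(\mathbb{F}_p)$. It is also the number of ideals of norm $p$ in $K_j$. Put $\rho_j(p)=0$ for $p\mid W$. Define multiplicative functions by
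\[
\rho_j(p^k)=\rho_j(p),\qquad g_j(p^k)=\frac{\rho_j(p)}{p^{k-1}(p+1)}\qquad(k\ge1).
\]

Fix a smooth $w\ge0$, not identically zero, supported in a closed disc all of whose points satisfy the conditions in Lemma \ref{conic}(1). Let $N$ be a fixed multiple of $B$ such that $N\ll|x_j(z)|\le N$ whenever $w(z/\sqrt B)\neq0$. Put $L=\log N$ and $u_d=(\log d)/L$, and write
\[
\langle\phi\rangle=\sum_{\substack{z\equiv z_0\,(W)\\ z\text{ primitive}}}w\Big(\frac z{\sqrt B}\Big)\phi(z),\qquad
X=\frac{B}{W^2}\prod_{p\nmid W}\Big(1-\frac1{p^2}\Big)\int w .
\]
Implied constants may depend on all the fixed data.

\subsection{Level of distribution}

\begin{lem}\label{typeI}
Let $0<\delta<1$. Summing over pairwise coprime $q_0,\dots,q_3$, we have
\[
\sum_{q_0q_1q_2q_3\le N^{1-\delta}}\Big|\Big\langle\prod_j1_{q_j\mid x_j}\Big\rangle-X\prod_jg_j(q_j)\Big|\ll N^{1-\delta/2+\epsilon}.
\]
\end{lem}

\begin{proof}
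We may assume that $q=\prod q_j$ is coprime to $W$. By Hensel's lemma, the primitive $z$ with $q_j\mid f_j(z)$ for all $j$ are partitioned among $\prod\rho_j(q_j)$ lattices of the form $\Gamma=\{m\equiv cn\ (\mathrm{mod}\ q)\}$. Let $v_\Gamma$ be a shortest non-zero vector of $\Gamma$.

Detect primitivity by summing $\mu(k)$ over $k\mid z$, where $k\ll\sqrt N$ and $(k,W)=1$. The lattice $\Gamma\cap k\Z^2$ has index $qk^2/(q,k)$ and lies in $\frac{k}{(q,k)}\Gamma$. Hence the weighted number of its points with $z\equiv z_0\pmod W$ is
\[
\frac{(q,k)B}{qk^2W^2}\int w+O\Big(\frac{(q,k)\sqrt N}{k|v_\Gamma|}\Big).
\]
No term $O(1)$ is needed. Indeed $z\ne0$, so when the error term is small there are no points, and the main term is smaller still. Summing over $k$ gives
\[
\frac Xq\prod_{p\mid q}\Big(1+\frac1p\Big)^{-1}+O\big(N^{1/2+\epsilon}/|v_\Gamma|\big).
\]
Finally, $|v_\Gamma|\ll\sqrt q$, and $q$ divides $\prod f_j(v_\Gamma)\ne0$. Each vector therefore occurs as $v_\Gamma$ only $O(N^\epsilon)$ times, and $\sum|v_\Gamma|^{-1}\ll N^{(1-\delta)/2+\epsilon}$.
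\end{proof}

We next allow one coordinate to have a large prime factor. We treat $x_0$; the other coordinates are handled in the same way. Let $\mathcal{O}$ be the ring of integers of $K=K_0$. Choose $\vartheta\in\mathcal{O}$ such that $f_0(z)/\beta$ is the norm of $m-\vartheta n$, and identify $z$ with this element.

In the rest of this subsection, moduli of characters are squarefree and coprime to $W$. The group $G_q=(\mathcal{O}/q)^*/(\Z/q)^*$ is a subset of $\mathbb{P}^1(\Z/q)$, of order
\[
h(q)=\prod_{p\mid q}(p+1-\rho_0(p)).
\]
We extend its characters by zero. A character is primitive if it is non-trivial on $G_p$ for every $p\mid q$. A star restricts a sum to primitive characters or to reduced residues.

\begin{lem}\label{LS}
If $a_z$ is supported on primitive vectors with $|z|^2\le M$, then
\[
\sum_{q\le D}\ \sums_{\chi\in\widehat{G}_q}\Big|\sum_za_z\chi(z)\Big|^2\ll\min\big\{M+D^4,\ (M+D^2)^{1+\epsilon}\big\}\sum_z|a_z|^2 .
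\]
\end{lem}

\begin{proof}
As functions on $(\Z/q)^2$, the primitive characters are orthogonal, and their Fourier expansions involve only points of $(\mathbb{Q}/\Z)^2$ of exact order $q$. Such points are $D^{-2}$-spaced. The first bound follows from Bessel's inequality and the two-dimensional large sieve \cite{Hu}.

For the second we use Young's inequality \cite[Theorem 1.2]{Y}. With $m,n$ running over coprime positive integers, it states that
\begin{equation}\label{young}
\sum_{r\le R}\ \sums_{t\,(r)}\Big|\sum_{\substack{mn\le M\\(mn,r)=1}}a_{m,n}e_r(tm\bar n)\Big|^2\ll(M+R^2)^{1+\epsilon}\sum|a_{m,n}|^2.
\end{equation}
The four vectors with $mn=0$ are harmless, and we may fix the signs of $m$ and $n$. Split the sum over $z$ according to the factorisation $q=klr$ with $k=(q,m)$ and $l=(q,n)$. By Cauchy's inequality this costs a factor $q^\epsilon$. On each part, $\chi(z)$ is a bounded constant times $\chi_r(m/n)$, where $\chi_r$ is the component of $\chi$ modulo $r$. Each $\chi_r$ arises at most $h(kl)$ times.

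For $p\mid r$, map functions on $\mathbb{P}^1(\mathbb{F}_p)$ to functions on $\mathbb{F}_p$ by adding the value at $\infty$ to the value at $0$. This map has $\ell^2$-norm $\sqrt2$. It preserves the sum of a function and its values on $\mathbb{F}_p^*$. The tensor product of these maps therefore sends $\chi_r$ to a combination of the $e_r(t\,\cdot)$ with $(t,r)=1$, without changing its values at units. For sums restricted to $(mn,r)=1$, Bessel's inequality now gives
\[
\sums_{\chi_r}\Big|\sum a_z\chi_r(m/n)\Big|^2\ll r^\epsilon\sums_{t\,(r)}\Big|\sum a_ze_r(tm\bar n)\Big|^2 .
\]
Apply \eqref{young} to the pairs $(m/k,n/l)$. The total is
\[
\ll(MD)^\epsilon\sum_{kl\le D}kl\Big(\frac M{kl}+\frac{D^2}{k^2l^2}\Big)\sum_{k\mid m,\ l\mid n}|a_z|^2,
\]
and the divisor bound completes the proof.
\end{proof}

We need Mitsui's Siegel--Walfisz theorem \cite{Mi} (see also \cite{Kai}), in the form obtained by partial summation. Let $\kappa_q$ be the residue at $1$ of $\zeta_K$ with the Euler factors above $q$ removed.

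\begin{lem}\label{mitsui}
Fix a fractional ideal $\fb$. Let $V$ be smooth, with bounded derivatives and with support in a fixed compact subset of $(K\otimes\R)^*$. Let $q\le(\log Y)^A$ be any positive integer, and let $c\in\fb$ with $c\fb^{-1}$ coprime to $q$. Then
\[
\sum_{\substack{\nu\in c+q\fb\\ \nu\fb^{-1}\text{ prime}}}V\Big(\frac\nu{\sqrt Y}\Big)\log|\nu\fb^{-1}|=\frac{Y\int V}{\kappa_q\operatorname{covol}(q\fb)}+O\big(Y(\log Y)^{-A}\big).
\]
\end{lem}

For $z\equiv z_0\pmod W$ we have $(z)=\fc\fa_z$, where $\fc$ is a fixed ideal of norm $\alpha$ and $|\fa_z|=|x_0(z)|$. Call an ideal primitive if no rational prime divides it. Then $z$ is primitive exactly when $\fa_z$ is. From now on $\fm$ runs over primitive ideals coprime to $W$, and $\fp$ over ideals of prime norm $p$.

Fix a smooth function $\psi$ with compact support in $(\frac13,1)$. Given coefficients $b(\fm)\ll\tau(|\fm|)^2$, define, for all $z\equiv z_0\pmod W$,
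\[
\phi(z)=w\Big(\frac z{\sqrt B}\Big)\sum_{\fa_z=\fp\fm}\psi(u_p)b(\fm).
\]

\begin{lem}\label{BV}
Fix $\delta,C>0$, and restrict $q$ to have no prime factor exceeding $N^{1/3}$. Then
\[
\sum_{q\le N^{1/2-\delta}}\tau(q)^C\max_{\mathcal{C}\in G_q}\Big|\sum_{z\in\mathcal{C}}\phi(z)-\frac1{h(q)}\sum_{(z,q)=1}\phi(z)\Big|\ll NL^{-A}.
\]
\end{lem}

\begin{proof}
Expand in characters and write $q=rk$, where $r$ is the conductor. The condition $(z,k)=1$ can be absorbed into $b$, and $\sum_k\tau(k)^C/h(k)\ll L^{O(1)}$. It therefore suffices to show, uniformly in $b$, that
\begin{equation}\label{cond}
\sum_{1<r\le N^{1/2-\delta}}r^{-1+\epsilon}\sums_{\chi\in\widehat G_r}|S(\chi)|\ll NL^{-A},\qquad S(\chi)=\sum_z\phi(z)\chi(z).
\end{equation}

For each $\fm$ write $\fc\fm=\nu_1\fb$, where $\fb^{-1}$ is one of our class representatives and both conjugates of $\nu_1$ have size $\asymp|\fm|^{1/2}$. Then $z=\nu_1\nu_2$ with $\nu_2\fb^{-1}=\fp$, and both conjugates of $\nu_2$ have size $\asymp(N/|\fm|)^{1/2}$. The condition $z\equiv z_0$ depends only on $\nu_1,\nu_2$ modulo a fixed power of $W$. The support of $\psi$ gives $N^\eta\ll|\fm|\ll N^{1-\eta}$ for some $\eta>0$.

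If $r$ is at most a fixed power of $L$, we fix $\fm$ and apply Lemma \ref{mitsui} to $\nu_2$. Prime ideals of degree two are negligible. The main terms cancel because $\chi$ is non-trivial, so $S(\chi)\ll NL^{-A}$.

For larger $r$, fix $\fb$, the classes of $\nu_1,\nu_2$, and a dyadic range $|\fm|\asymp M$. Separate the variables in $w(\nu_1\nu_2/\sqrt B)$ by Mellin inversion on $(K\otimes\R)^*$. This expresses $S(\chi)$ as a combination, independent of $\chi$ and of total mass $O(L)$, of products
\[
\sum_{\nu_1}a_{\nu_1}\chi(\nu_1)\sum_{\nu_2}a'_{\nu_2}\chi(\nu_2),\qquad \sum|a_{\nu_1}|^2\ll ML^{O(1)},\quad\sum|a'_{\nu_2}|^2\ll N/M.
\]
As $\fm$ and $\fp$ are primitive, each $\nu_i$ is a primitive vector times one of finitely many rational numbers composed of primes dividing $W$. Thus Lemma \ref{LS} applies. By Cauchy's inequality,
\[
\sum_{r\asymp D}\sums_\chi|S(\chi)|\ll
\begin{cases}
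NL^{O(1)}&\text{if }D\le N^{\eta/4},\\
N^\epsilon\big(N+DN^{1-\eta/2}+D^2N^{1/2}\big)&\text{if }D\le N^{1/2}.
\end{cases}
\]
Multiplying by $D^{-1+\epsilon}$ and summing over dyadic $D$ gives \eqref{cond}.
\end{proof}

\subsection{The weighted sieve}

For $t=(t_0,\dots,t_3)\in[0,\infty)^4$ put $|t|=\sum t_j$ and $s_j=|t|-t_j$. All integrals in $t$ are over this orthant. Let $\cF$ be the space of finite sums of products $\prod F_j(t_j)$ of real smooth functions compactly supported in $(0,\frac13)$. A support condition on $F\in\cF$ is understood to hold for each of these products. Put
\[
\widetilde F(t)=\int_{t'_0\ge t_0,\dots,t'_3\ge t_3}F(t')\,dt',\qquad
\lambda_F(z)=\sum_{d_j\mid x_j(z)}\mu(d_0)\cdots\mu(d_3)\widetilde F(u_{d_0},\dots,u_{d_3}).
\]
With $\mathbf e_j$ the $j$th unit vector, write
\[
D_j(F,u)=\int_{t_j\le1-u}\big(F(t)-F(t+u\mathbf e_j)\big)^2dt,\qquad E_j(z)=\sum_{p\mid x_j(z)}\psi(u_p).
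\]
Finally, let
\[
\fS=\prod_p\Big(1-\sum_jg_j(p)\Big)\Big(1-\frac1p\Big)^{-4},\qquad \cX=\fS XL^{-4}.
\]
Products over primes are taken in increasing order, and $\fS$ converges to a positive number.

\begin{lem}\label{sieve}
Let $0<\delta<\frac1{10}$, and let $F,G\in\cF$ be supported in $|t|\le\frac13-\delta$. The following hold with errors $o(\cX)$.
\begin{enumerate}
\item We have $\langle\lambda_F^2\rangle=\cX\int F^2$.
\item If $\psi_0$ is continuous on $[0,1]$ and vanishes beyond $\frac13+\delta$, then
\[
\Big\langle\lambda_F^2\sum_{p\mid x_j}\psi_0(u_p)\Big\rangle=\cX\int_0^1\psi_0(u)D_j(F,u)\frac{du}u,\qquad
\Big\langle\lambda_F^2\sum_{p^k\mid x_j,\ k\ge2}1\Big\rangle=0.
\]
\item If the maxima of $s_j$ on the supports of $F$ and $G$ have sum less than $\frac12$, then
\[
\langle E_j\lambda_F\lambda_G\rangle=\cX\int_0^1\psi(u)\int_{t_j\le1-u}FG\,dt\,\frac{du}u .
\]
\end{enumerate}
\end{lem}

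\begin{proof}
We use the Fourier method of \cite{P}. On the orthant we can write $\widetilde F(t)=\int_{\R^4}\Phi(y)e^{-a\cdot t}dy$, where $a_j=1+iy_j$ and $\Phi$ decays rapidly. Then $F(t)=\int\Phi(y)a_0a_1a_2a_3e^{-a\cdot t}dy$. For a second copy of $F$ we use $b_j=1+iy'_j$. Put
\[
k_j(p)=(1-p^{-a_j/L})(1-p^{-b_j/L}),\qquad \ell_p=1-\sum_jg_j(p)(1-k_j(p)).
\]

(1) Since the $x_j$ are pairwise coprime, Lemma \ref{typeI} gives
\[
\langle\lambda_F^2\rangle=X\iint\Phi(y)\Phi(y')\prod_p\ell_p\,dy\,dy'+o(\cX).
\]
The product is $\ll L^{O(1)}$, so we may restrict to $|y|,|y'|\le L^{1/2}$. Compare it with
\[
\prod_j\frac{\zeta_{K_j}(1+(a_j+b_j)/L)}{\zeta_{K_j}(1+a_j/L)\zeta_{K_j}(1+b_j/L)}.
\]
The quotient has Euler factors $1+O(p^{-2})$. Hence, uniformly in this range,
\[
\prod_p\ell_p=(\fS+o(1))L^{-4}\prod_j\frac{a_jb_j}{a_j+b_j}.
\]
The integral of the last product against $\Phi(y)\Phi(y')$ is $\int F^2$.

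(2) Lemma \ref{typeI} still applies if we insert the condition $p^k\mid x_j$ and sum over $p^k\le N^{1/3+\delta}$. The effect is to replace $\ell_p$ by $g_j(p^k)k_j(p)$. We have $\ell_p^{-1}=1+O(1/p)$ and $|k_j(p)|\le|a_jb_j|u_p^2$. So the main term belonging to $p^k$ is
\[
\cX g_j(p^k)\Big(D_j(F,u_p)+O\big(u_p^2(p^{-1}+o(1))\big)\Big),
\]
uniformly in $p^k$. Here the restriction $t_j\le1-u_p$ in $D_j$ is vacuous, and $D_j(F,u)\ll u^2$. The prime ideal theorem gives the first formula, and the terms with $k\ge2$ total $O(\cX L^{-2})$.

It remains to treat $p^k>N^{1/3}$ with $k\ge2$. Only $O(N^{5/6})$ integers up to $N$ have such a divisor. Each equals $|x_j(z)|$ for $O(N^\epsilon)$ of our vectors $z$, and $\lambda_F\ll N^\epsilon$. So these terms are negligible.

(3) Take $j=0$, and suppose first that $F$ and $G$ are single products. For primitive $z$, the primes $p\mid x_0$ correspond bijectively to the factorisations $\fa_z=\fp\fm$. When $\psi(u_p)\ne0$, the prime $p$ divides no $d_i$ occurring in the weights. Thus
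\[
\lambda_F\lambda_G=b(\fm)\sum_{q_i\mid x_i\ (i=1,2,3)}c(q_1,q_2,q_3),
\]
where $b(\fm)\ll\tau(|\fm|)^2$. Here $q=q_1q_2q_3$ lies in a range allowed by Lemma \ref{BV}, and $c\ll\tau(q)^2$. The conditions $q_i\mid x_i$ say that $z$ lies in one of $\prod\rho_i(q_i)$ classes of $G_q$. The imprimitive $z$ counted by $\phi$ have $p^2\mid x_0$, and are negligible as in (2). Lemma \ref{BV} therefore gives
\[
\langle E_0\lambda_F\lambda_G\rangle=\sum_\fm \mathcal H_{F,G}(\fm)\sum_{z,\fp:\ \fa_z=\fp\fm}w\Big(\frac z{\sqrt B}\Big)\psi(u_p)+o(\cX),
\]
where
\[
\mathcal H_{F,G}(\fm)=b(\fm)\sum_{(q,W|\fm|)=1}\mu^2(q)c(q_1,q_2,q_3)\prod_{i=1}^3\frac{\rho_i(q_i)}{h(q_i)}.
\]
The $z\equiv z_0\pmod W$ with $\fm\mid\fa_z$ form a lattice coset of covolume $W^2|\fm|$. Put $v=u_{|\fm|}$. The inner sum vanishes unless $v<\frac23$, and by Lemma \ref{mitsui} it is then
\begin{equation}\label{inner}
\frac{X}{\kappa|\fm|L}\Big(\frac{\psi(1-v)}{1-v}+o(1)\Big),
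\end{equation}
where
\[
\kappa=\kappa_W\prod_{p\nmid W}\Big(1-\frac1{p^2}\Big)=\prod_p\frac{p+1}{p+1-\rho_0(p)}\Big(1-\frac1p\Big).
\]

The expression $\mathcal H_{F,G}(\fm)$ extends to a symmetric bilinear form on $\cF$. By polarisation it suffices to evaluate the sum over $\fm$ when $F=G$, now without a condition on $s_0$. We have $\mathcal H_{F,F}(\fm)\ge0$, since it is the expectation of a square in the following model: independently, each $p\nmid W|\fm|$ divides at most one of $x_1,x_2,x_3$, and it divides $x_i$ with probability $\rho_i(p)/h(p)$.

For fixed $\sigma>0$, the sum $\sum_\fm \mathcal H_{F,F}(\fm)|\fm|^{-1-\sigma/L}$ is the integral against $\Phi(y)\Phi(y')$ of
\[
\prod_{p\nmid W}\Big(1+\frac{\rho_0(p)k_0(p)}{p^{1+\sigma/L}-1}-\sum_{i=1}^3\frac{\rho_i(p)}{h(p)}(1-k_i(p))\Big).
\]
As in (1), we may replace this product by
\[
(\kappa\fS+o(1))L^{-3}\,\frac{(\sigma+a_0)(\sigma+b_0)}{\sigma(\sigma+a_0+b_0)}\prod_{i=1}^3\frac{a_ib_i}{a_i+b_i}.
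\]
The constant is identified by the relation
\[
1-\sum_{i=1}^3\frac{\rho_i(p)}{h(p)}=\frac{p+1}{h(p)}\Big(1-\sum_{j=0}^3g_j(p)\Big).
\]
The factor involving $\sigma$ equals $1+a_0b_0/(\sigma(\sigma+a_0+b_0))$. Hence
\[
\frac{L^3}{\kappa\fS}\sum_\fm\frac{\mathcal H_{F,F}(\fm)}{|\fm|}e^{-\sigma u_{|\fm|}}\longrightarrow\int\Big(\int F\,dt_0\Big)^2dt_1dt_2dt_3+\int_0^\infty e^{-\sigma v}\int_{t_0\le v}F^2\,dt\,dv.
\]
The left side is the Laplace transform of a positive measure in the variable $v=u_{|\fm|}$. By the continuity theorem for Laplace transforms, these measures converge vaguely to an atom at $0$ plus $(\int_{t_0\le v}F^2)\,dv$. Since $\psi(1)=0$, combining this with \eqref{inner} proves (3).
\end{proof}

\subsection{The proof of Theorem \ref{t1}}

Let $F\in\cF$ be supported in $|t|\le\frac13-\delta$, with each of its products supported in a box that avoids all the hyperplanes $s_j=\frac16$ and $s_j=\frac14$. We may decrease $\delta$ at will. Choose $\psi$ with $0\le\psi(u)\le1-u$ and with $\psi(u)=1-u$ on $[\frac13+\delta,1-\delta]$. Put $\psi_0(u)=1-u-\psi(u)$ for $u\le\frac13+\delta$, and $\psi_0(u)=0$ otherwise.

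Since $|x_j|\le N$, we have $\sum_{p^k\mid x_j}u_p\le1$. Therefore
\begin{equation}\label{omega}
\Omega(x_j)\le1+\sum_{p^k\mid x_j}(1-u_p)\le1+\delta+\sum_{p\mid x_j}\psi_0(u_p)+E_j+\sum_{p^k\mid x_j,\ k\ge2}1 .
\end{equation}
At most two primes contribute to $E_j$, so $0\le E_j\le\frac43$.

Fix $j$. Split $F$ into its parts on $s_j<\frac16$, on $\frac16<s_j<\frac14$ and on $s_j>\frac14$, and write $\lambda_F=\lambda_1+\lambda_2+\lambda_3$ accordingly. The identity
\[
9(2\lambda_2\lambda_3+\lambda_3^2)=(\lambda_2+5\lambda_3)^2-(\lambda_2-4\lambda_3)^2
\]
gives the pointwise inequality
\begin{equation}\label{key}
E_j\lambda_F^2\le E_j\big(\lambda_1^2+2\lambda_1\lambda_2+2\lambda_1\lambda_3+\lambda_2^2\big)+\tfrac4{27}(\lambda_2+5\lambda_3)^2 .
\end{equation}
Lemma \ref{sieve}(3) applies to every term on the right which contains $E_j$, and Lemma \ref{sieve}(1) applies to the last term. The three parts of $F$ have disjoint supports, so the cross terms are $o(\cX)$. Also $F(t+u\mathbf e_j)=0$ when $\psi(u)\ne0$. From \eqref{omega}, \eqref{key} and Lemma \ref{sieve}(2) we obtain
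\begin{equation}\label{mean}
\langle\Omega(x_j)\lambda_F^2\rangle\le\cX\Big(J_j(F)+\frac4{27}J'_j(F)+\delta\int F^2+o(1)\Big),
\end{equation}
where
\[
J_j(F)=\int F^2+\int_0^1\frac{1-u}uD_j(F,u)\,du,\qquad J'_j(F)=\int_{s_j>1/6}F^2+24\int_{s_j>1/4}F^2 .
\]

\begin{lem}\label{num}
Let $r=\max(1-3|t|,0)$ and $F=r+4r^2$. Then
\[
J_j(F)+\tfrac4{27}J_j'(F)<2.749\int F^2 .
\]
\end{lem}

\begin{proof}
We have $\int r^n=3^{-4}n!/(n+4)!$. So the three terms of $F^2=r^2+8r^3+16r^4$ contribute to $\int F^2$ in the proportions $7:24:24$.

Fix the coordinates other than $t_j$, and regard $F$ as a function $f$ of $t_j\in[0,1]$. Since $\iint_{y<y'}(f(y)-f(y'))^2=\int f^2-(\int f)^2$, the contribution of this line to $J_j$ is
\[
\Big(\int f\Big)^2+\iint_{0<y<y'<1}\frac{(f(y)-f(y'))^2}{y'-y}\,dy\,dy'.
\]
The function $f$ is supported in $[0,a]$, where $a=\frac13-s_j$. The range $y'>a$ gives $\int f(y)^2\log\frac{1-y}{a-y}\,dy$, and the logarithm is at most $\log3-\log r-t_j$.

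We evaluate the resulting bilinear forms on the pair $r^i,r^l$. Put $n=i+l$ and $H_n=\sum_{k\le n}1/k$. After division by $\int r^n$, the terms are as follows:
\begin{itemize}
\item $(\int f)^2$ gives $\dfrac{(n+1)(n+2)}{3(n+5)(i+1)(l+1)}$;
\item the range $y'<a$ gives $\displaystyle\int_0^1\frac{(1-v^i)(1-v^l)}{1-v}dv=H_i+H_l-H_n$;
\item $-\log r$ gives $H_{n+4}-H_n$, and $-t_j$ gives $-1/(3(n+5))$.
\end{itemize}
For $(i,l)=(1,1),(1,2),(2,2)$ their sums are
\[
\frac{649}{420}<1.5453,\qquad\frac{3839}{2520}<1.5235,\qquad\frac{37141}{22680}<1.6377.
\]
Averaging with weights $7:24:24$ gives $J_j<(\log3+1.5762)\int F^2$.

The proportion of $\int r^n$ coming from $3s_j>v$ is $\sum_{k\le2}\binom{n+4}kv^k(1-v)^{n+4-k}$. For $n=2,3,4$ this equals
\[
\tfrac{22}{64},\ \tfrac{29}{128},\ \tfrac{37}{256}\quad(v=\tfrac12),\qquad\qquad
\tfrac{154}{4096},\ \tfrac{211}{16384},\ \tfrac{277}{65536}\quad(v=\tfrac34).
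\]
Averaging again, we find
\[
\frac{J_j'}{\int F^2}=\frac{181}{880}+24\cdot\frac{5519}{450560}<\frac12 .
\]
Finally, $\log3+1.5762+\frac2{27}<1.0987+1.5762+0.0741=2.749$.
\end{proof}

Multiply the function in Lemma \ref{num} by smooth cutoffs vanishing near the hyperplanes $t_j=0$, $|t|=\frac13$, $s_j=\frac16$ and $s_j=\frac14$. Then approximate it in $C^1$ by sums of products supported in small boxes. We obtain a sequence of functions to which \eqref{mean} applies, converging to the original one almost everywhere. They are uniformly bounded, and have uniformly bounded variation on lines parallel to the axes. Thus $D_j\ll u$ uniformly, and dominated convergence shows that Lemma \ref{num} holds, for all $j$, for some member $F$ of the sequence.

Fix this $F$ and take $\delta<10^{-4}$. Summing \eqref{mean} over $j$ and using $4(2.749+\delta)<11$, we get
\[
\big\langle(11-\Omega(x_0x_1x_2x_3))\lambda_F^2\big\rangle\gg\cX\gg B(\log B)^{-4}.
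\]
Only vectors with $\Omega(x_0x_1x_2x_3)\le10$ contribute positively, and for them $\lambda_F=O(1)$. So there are $\gg B(\log B)^{-4}$ such vectors $z$. Each gives a primitive $\x(z)$ with $[\x]\in U_1$ and $|\x/B-\bxi|<\varepsilon$, and each $\x$ arises $O(1)$ times. This proves Theorem \ref{t1}.

\section{The Cayley cubic surface}

In this section $P$ is large, $L=\log P$, and
\[
Q(v)=v_1v_2+v_2v_3+v_3v_1 .
\]
Put $\theta(n)=\log|n|$ if $|n|$ is prime, and $\theta(n)=0$ otherwise.

\subsection{Level of distribution}

\begin{lem}\label{lod}
Let $I_1\times I_2\times I_3$ be a box on which $|v|\ll P$, $Q(v)\ne0$ and $\sigma:=|v_2+v_3|\gg P$. Then
\[
\sum_{d\le P^{0.01}}\ \sum_{\substack{v_2\in I_2,\,v_3\in I_3\\(v_2v_3,d\sigma)=1}}\Big|\sum_{v_1\in I_1,\ d\mid v_1}\theta(Q(v))-\frac{\sigma|I_1|}{\varphi(d\sigma)}\Big|\ll P^3L^{-A}.
\]
\end{lem}

\begin{proof}
In the inner sum, $|Q(v)|$ runs through the class $a=\pm v_2v_3$ modulo $q=d\sigma$, in an interval of length $\sigma|I_1|$ inside $[0,Y]$, where $Y\asymp P^2$. There are $O(P^{2.01})$ triples $(d,v_2,v_3)$. We may therefore move the endpoints of these intervals to multiples of $P^{1.9}$, at a total cost $O(P^{2.91+\epsilon})$.

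Expand in Dirichlet characters. Let $\Theta(t,\chi)=\sum_{p\le t}\chi(p)\log p$, with $t$ subtracted if $\chi$ is principal. Each $q$ arises from $O(\tau(q)P)$ triples, so conductors up to $P^{1/2}$ contribute
\[
\ll PL^{O(1)}\sum_{r\le P^{1/2}}\frac{\tau(r)}{\varphi(r)}\sums_{\chi\,(r)}\Big(\max_{t\le Y}|\Theta(t,\chi)|+L\Big).
\]
This is $O(P^3L^{-A})$. For $r$ up to a large power of $L$ we use the Siegel--Walfisz theorem. In the remaining dyadic ranges we use Vaughan's bound \cite[Chapter 28]{Dav}, namely
\[
\sum_{R<r\le2R}\frac r{\varphi(r)}\sums_{\chi\,(r)}\max_{t\le Y}|\Theta(t,\chi)|\ll(Y+Y^{5/6}R+Y^{1/2}R^2)L^4 .
\]

Let $\mathcal{D}(t;q,a)$ be the contribution of the larger conductors at an endpoint $t$. For fixed $t$, orthogonality and the large sieve give
\[
\sum_{q\ll P^{1.01}}\sum_{a\,(q)}|\mathcal{D}(t;q,a)|^2\ll P^\epsilon Y(YP^{-1/2}+P^{1.01})\ll P^{3.5+\epsilon}.
\]
A pair $(q,a)$ arises from $O(P^\epsilon)$ triples, since $\sigma\mid q$, $v_2^2\equiv\mp a\pmod\sigma$, $(a,\sigma)=1$ and $v_2\ll\sigma$. There are $O(P^{0.1})$ possible endpoints. By Cauchy's inequality the total is $O(P^{0.1+1.005+1.75+\epsilon})$, which suffices.
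\end{proof}

\subsection{Reflections and prime values}

For $f:\Z\to\R$ supported in $[-P,P]$, define the Gowers $U^3$ norm by
\[
\|f\|^8=P^{-4}\sum_{n\in\Z,\ h\in\Z^3}\ \prod_{\omega\in\{0,1\}^3}f(n+\omega\cdot h).
\]

\begin{lem}\label{refl}
For every $A>0$ there is an $A'$ with the following property. Let $f_1,f_2,f_3,\Psi:\Z\to[-1,1]$, with the $f_i$ supported in $[-P,P]$ and $\|f_1\|\le L^{-A'}$. Then
\[
\Sigma:=\sum_{v\in\Z^3}f_1(v_1)f_2(v_2)f_3(v_3)\Psi(Q(v))\ll P^3L^{-A}.
\]
\end{lem}

\begin{proof}
Put $H=L^{3A}$, and let $\mathcal{E}$ be the set of integer vectors $e\in(H,2H]^3$ for which $Q(e)$ is prime. Lemma \ref{lod}, with $H$ in place of $P$ and $d=1$, gives $\#\mathcal{E}\gg H^3/\log H$. Hence
\[
M:=\sum_{e\in\mathcal{E}}\frac1{Q(e)}\gg L^{2A}.
\]
Let $b(v,e)=Q(v+e)-Q(v)-Q(e)$, a bilinear form of determinant $2$. The reflection
\[
R_ev=v-\frac{b(v,e)}{Q(e)}\,e
\]
is an involution which preserves $Q$ and has bounded entries. For $v\in\Z^3$, the vector $R_ev$ is integral exactly when $Q(e)\mid b(v,e)$.

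These congruences on $v$ have densities $1/Q(e)$ and are pairwise independent. This is clear if $Q(e)\ne Q(e')$. If $Q(e)=Q(e')=p$, dependence would force $p\mid e\times e'$. The entries of $e\times e'$ have size less than $3H^2<p$, so $e$ and $e'$ would be parallel, and hence equal. If $n(v)$ counts the $e\in\mathcal{E}$ with $R_ev\in\Z^3$, it follows that
\[
\sum_{v\in[-P,P]^3}(n(v)-M)^2\ll MP^3 .
\]
Put $G(v)=\prod f_i(v_i)$ on $\Z^3$, and $G=0$ elsewhere. Inserting the factor $n(v)/M$ and substituting $w=R_ev$, we obtain
\[
\Sigma=\frac1M\sum_{w\in\Z^3}\Psi(Q(w))\sum_{e\in\mathcal{E}}G(R_ew)+O(P^3M^{-1/2}).
\]
Only $|w|\ll P$ contribute. Cauchy's inequality now removes $\Psi$ and gives
\begin{equation}\label{cs}
\Sigma^2\ll\frac{P^6}M+\frac{P^3}{M^2}\sum_{e,e'}|T(e,e')|,\qquad T(e,e')=\sum_{w\in\Z^3}G(R_ew)G(R_{e'}w).
\end{equation}

Let $l_i(w)$ and $l_i'(w)$ be the coordinates of $R_ew$ and $R_{e'}w$. Call the pair $(e,e')$ bad if $l_1$ is proportional to some $l_i'$. The dual form of $Q$ takes the same non-zero value at the three coordinate functions, so in that case $l_i'=\pm l_1$. Then
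\[
w_i\mp l_1(w)=e_i'\,b(w,e')/Q(e'),
\]
which determines the positive primitive vector $e'$. So each $e$ lies in at most six bad pairs $(e,e')$. Since $T(e,e')\ll P^3/Q(e)$, bad pairs contribute $O(MP^3)$ to the sum in \eqref{cs}.

Now let the pair be good. Express $l_1$ in the basis $l_1',l_2',l_3'$, and choose $i$ such that $l_i'$ occurs. Then $l_1$ is not in the span of any of the three sets
\begin{equation}\label{classes}
\{l_2,l_3\},\qquad\{l_i'\},\qquad\{l_k':k\ne i\}.
\end{equation}
Write $w=w_0+Q(e)Q(e')y$, for each class $w_0$ on which both reflections are integral. The six forms become affine forms in $y$ with integer coefficients $O(H^4)$, and only a cube $|y|\ll P$ contributes.

Embed this cube in $\mathbb{F}_p^3$ for a prime $p\asymp H^5P$. The span conditions persist modulo $p$, because all the minors involved are smaller than $p$. The indicator function of the cube has a Fourier expansion of total mass $O(L^3)$. Each linear phase can be absorbed into the functions of $l_1,l_2,l_3$, without changing their $U^3$ norms.

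For each set in \eqref{classes}, choose a direction in $\mathbb{F}_p^3$ along which its members are constant and $l_1$ increases by $1$. Average over shifts in these three directions and apply Cauchy's inequality three times. This bounds the sum over $\mathbb{F}_p^3$ by $p^3\|f_1\|_{U^3(\mathbb{F}_p)}\le p^3\|f_1\|$. Hence
\[
T(e,e')\ll H^{O(1)}L^3P^3\|f_1\|.
\]
For large $A'$, the lemma follows from \eqref{cs}.
\end{proof}

\begin{lem}\label{primes}
Let $I_1\times I_2\times I_3$ be a box with sides $\asymp P/L$, on which $|v_i|\asymp P$, $|v_2+v_3|\asymp P$ and $Q(v)\ne0$. Then it contains $\gg P^3L^{-7}$ integer vectors for which $|v_1|$, $|v_2|$, $|v_3|$ and $|Q(v)|$ are all prime.
\end{lem}

\begin{proof}
Choose $Y\asymp P$ so that the box lies in $[-Y,Y]^3$. Put $y=\exp((\log Y)^{1/10})$ and
\[
\Lambda^\sharp(n)=\prod_{p<y}\frac p{p-1}1_{p\nmid n}.
\]
Leng \cite{Le} proved that $\|\Lambda-\Lambda^\sharp\|_{U^3[Y]}\ll_A(\log Y)^{-A}$, where $\Lambda$ is the von Mangoldt function. Proper prime powers are negligible, and restriction to an interval costs a factor $O(L)$ by Fourier expansion. Hence $\|(\theta-\Lambda^\sharp)1_{I_1}\|\ll L^{-A}$. Divide each function by a suitable multiple of $L$ and apply Lemma \ref{refl} with $Y$ in place of $P$. For sums over the box this gives
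\begin{equation}\label{swap}
\sum\theta(v_1)\theta(v_2)\theta(v_3)\theta(Q(v))=\sum\Lambda^\sharp(v_1)\theta(v_2)\theta(v_3)\theta(Q(v))+O(P^3L^{-A}).
\end{equation}

Fix $v_2,v_3$ such that $|v_2|,|v_3|$ are distinct primes. Then $\sigma=|v_2+v_3|$ is even, and $(v_2v_3,d\sigma)=1$ for $d\le P^{0.01}$. We sift $v_1\in I_1$, weighted by $\theta(Q(v))$, by the primes below $y$. The density function is $g(d)=\varphi(\sigma)/\varphi(d\sigma)$, which satisfies $g(2)=\frac12$ and $g(p)\le1/(p-1)$. The fundamental lemma of the sieve \cite[Lemma 6.3]{IK} gives
\[
\sum_{v_1\in I_1}\Lambda^\sharp(v_1)\theta(Q(v))\ge c|I_1|-L\sum_{d\le P^{0.01}}|R_d(v_2,v_3)|,
\]
where $c>0$ is absolute and $R_d$ is the remainder in Lemma \ref{lod}. By that lemma and the prime number theorem, the right side of \eqref{swap} is $\gg P^3L^{-3}$. Each term on the left is $O(L^4)$, and the result follows.
\end{proof}

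\subsection{The proof of Theorem \ref{t2}}

We use the parametrisation
\[
\x(v)=\big(-v_1v_2v_3,\ v_1Q(v),\ v_2Q(v),\ v_3Q(v)\big),
\]
which satisfies $\sum1/x_i=0$. It is a specialisation of the universal torsor described by Heath-Brown \cite{HB}.

As $[\bxi]\in U_2$, all $\xi_i$ are non-zero and $\xi_2+\xi_3\ne0$. Moreover $Q(\xi_1,\xi_2,\xi_3)=-\xi_1\xi_2\xi_3/\xi_0\neq0$. Hence $\x(v^*)=\bxi$ for
\[
v^*=Q(\xi_1,\xi_2,\xi_3)^{-1/3}(\xi_1,\xi_2,\xi_3).
\]
Put $P=B^{1/3}$, and apply Lemma \ref{primes} to a cube of side $cP/L$ centred at $Pv^*$. If $c$ is small in terms of $\bxi$, then $[\x(v)]\in U_2$ and $|\x(v)/B-\bxi|<(\log B)^{-1}$ throughout the cube.

We obtain $\gg B(\log B)^{-7}$ vectors $v$. For each of them the four primes are distinct, since $|Q(v)|\asymp P^2$ and since $|v_i|=|v_k|$ with $i\neq k$ would imply $v_i\mid Q(v)$. Thus $\x(v)$ is primitive, and
\[
x_0x_1x_2x_3=-(v_1v_2v_3)^2Q(v)^3
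\]
has exactly $9$ prime factors. Distinct $v$ give distinct $\x$, so the lower bound follows.

For the converse, let $\x$ be primitive with $[\x]\in U_2$ and $\Omega(x_0x_1x_2x_3)\le8$. We claim that, for some ordering $i,j,k,l$ of the indices,
\begin{equation}\label{exc}
x_i/x_j\in\Z\qquad\text{or}\qquad x_ix_j=\pm x_kx_l .
\end{equation}
Put $T_i=\operatorname{lcm}(x_0,\dots,x_3)/x_i$. These integers have no common factor and sum to zero, so a prime divides at most two of them. If its exponents in the $T_i$ are $0,0,a,b$ with $a\le b$, then its exponent in $x_0x_1x_2x_3$ is $3b-a$. Charge $a$ to the index with exponent $a$, and $3b-2a$ to the index with exponent $b$. Each prime dividing $T_i$ then charges at least $1$ to $i$. It charges at least $3$ if it divides $T_i$ to a higher power than it divides every other $T_j$.

Suppose that no $T_i$ divides another. Then each $T_i$ either has two distinct prime factors or is, up to sign, a prime power dividing no other $T_j$. So every index is charged at least $2$. Since the total is at most $8$, every index is charged exactly $2$. Thus each $|T_i|$ is a product of two distinct primes, which it shares with two different indices. The indices form a cycle of length four, and pairing opposite vertices gives $T_iT_j=\pm T_kT_l$. This proves \eqref{exc}.

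The ratios $x_i/x_j$ are continuous on the real surface $U_2(\R)$. Hence \eqref{exc} defines a locally finite union of algebraic curves in it. This set is closed and nowhere dense, which completes the proof of Theorem \ref{t2}.

\begin{thebibliography}{99}

\bibitem{AW} N. Achenjang and K. Woo, \emph{Prime values of linear forms and a quadratic form: one proof and two arithmetic applications}, arXiv:2611.16062.

\bibitem{BGS} J. Bourgain, A. Gamburd and P. Sarnak, \emph{Affine linear sieve, expanders, and sum-product}, Invent. Math. 179 (2010), 559--644.

\bibitem{Da} S. Daniel, \emph{On the divisor-sum problem for binary forms}, J. Reine Angew. Math. 507 (1999), 107--129.

\bibitem{Dav} H. Davenport, \emph{Multiplicative number theory}, 3rd ed., Springer, 2000.

\bibitem{GS} B. Green and M. Sawhney, \emph{Primes of the form $p^2+nq^2$}, arXiv:2410.04189.

\bibitem{HB} D. R. Heath-Brown, \emph{The density of rational points on Cayley's cubic surface}, arXiv:math/0210333.

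\bibitem{Hu} M. N. Huxley, \emph{The large sieve inequality for algebraic number fields}, Mathematika 15 (1968), 178--187.

\bibitem{IK} H. Iwaniec and E. Kowalski, \emph{Analytic number theory}, Amer. Math. Soc., 2004.

\bibitem{Kai} W. Kai, \emph{Notes on Mitsui's Prime Number Theorem with Siegel zeros}, arXiv:2209.11816.

\bibitem{Ka} I. K\'atai, \emph{A remark on a theorem of H. Daboussi}, Acta Math. Hungar. 47 (1986), 223--225.

\bibitem{Le} J. Leng, \emph{Improved quadratic Gowers uniformity for the M\"obius function}, arXiv:2212.09635.

\bibitem{Lw} P. Lewulis, \emph{Variants of the Selberg sieve, and almost prime $k$-tuples}, arXiv:2203.09432.

\bibitem{M} J. Maynard, \emph{Almost-prime $k$-tuples}, arXiv:1205.4610.

\bibitem{Mi} T. Mitsui, \emph{Generalized prime number theorem}, Japan. J. Math. 26 (1956), 1--42.

\bibitem{P} D. H. J. Polymath, \emph{Variants of the Selberg sieve, and bounded intervals containing many primes}, Res. Math. Sci. 1 (2014), Art. 12.

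\bibitem{R} B. Reznick, \emph{Equal sums of two cubes of quadratic forms}, Int. J. Number Theory 17 (2021).

\bibitem{RM} S. L. Rydin Myerson, \emph{Almost-prime points on projective varieties, and other works}, arXiv:2612.25457.

\bibitem{SW} E. Sofos and Y. Wang, \emph{Finite saturation for unirational varieties}, arXiv:1710.04962.

\bibitem{W} Y. Wang, \emph{On the saturation number for cubic surfaces}, J. Number Theory 156 (2015), 52--74.

\bibitem{WY} Y. Wang and W. Yao, \emph{On the saturation number for singular cubic surfaces}, arXiv:2310.14327.

\bibitem{Y} M. P. Young, \emph{The large sieve for self-dual Eisenstein series of varying levels}, arXiv:2208.03358.

\end{thebibliography}

\end{document}
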